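\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\D}{\mathrm{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bl}{\boldsymbol{\ell}}

\title{Unfolded surfaces and incidence theorems\\ over division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every subdivision of a closed orientable surface into polygons encodes an incidence theorem of projective geometry. Izosimov showed that, unless it is vacuous for dimension reasons, this theorem is true over a division ring exactly when the ring is commutative or the surface is a sphere. We give a short elementary proof of his result in full generality. We unfold the surface into one polygon and ask whether two pairs of glued sides interlace. The answer decides at once whether the surface is a sphere and whether a noncommutative counterexample exists. No fundamental groups, homology, gauge equivalence or classification of surfaces are needed. The same argument covers quadrilateral tilings.
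\end{abstract}

\tableofcontents

\section{Introduction}

The theorems of Desargues and Pappus both assert that certain collinearities force one more, but only the second needs commutative coordinates. Both belong to a large family of incidence theorems obtained from graphs on orientable surfaces by Richter-Gebert \cite{RG}, Glynn \cite{Glynn}, and Fomin and Pylyavskyy \cite{FP}. Each face of the graph carries an incidence condition. One of these conditions is the conclusion, and the others are the hypotheses. Desargues' theorem comes from a sphere, and Pappus' theorem from a torus.

Izosimov \cite{Iz} proved that this is the general pattern: for polygonal subdivisions, the non-vacuous theorems that survive over a noncommutative division ring are precisely the spherical ones. His proof labels the edges by elements of the ring, identifies labelings up to gauge equivalence with conjugacy classes of representations of the fundamental group of the graph, and passes to the surface by van Kampen's theorem. Three separate arguments follow. Spheres are handled by simple connectivity of the disk, fields by homology, and positive genus by the standard generators of the fundamental group of a punctured surface, which come from the classification of surfaces. A recent extension to polarities \cite{JLL} follows the same approach.

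In this paper we keep the edge labels and replace all of that topology by one elementary argument. We glue the faces one at a time into a single polygon. Each hypothesis eliminates one label, and the conclusion becomes the equation $W=1$, where $W$ is the boundary word of the polygon and its letters are unconstrained. If two pairs of glued sides interlace, then the surface is not a sphere and $W$ specializes to a commutator. If none do, then the polygon folds up into a sphere while $W$ cancels. Beyond linear algebra and the gluing of polygons, the proof uses only the Jordan curve theorem and, as in \cite{Iz}, Wedderburn's theorem that finite division rings are commutative. The latter is itself a consequence of the result; see Remark~\ref{rem:wed}.

\section{Polygonal subdivisions and their incidence theorems}\label{sec:statement}

In this section we recall the setting of \cite{Iz} and state the result. Throughout, $\Sigma$ is a closed, connected, orientable surface, $\D$ is a division ring, and $\PP^n(\D)$ is the set of one-dimensional subspaces of the left vector space $\D^{n+1}$.

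\begin{definition}
A \emph{polygonal subdivision} $\mathcal P$ of $\Sigma$ is a cell decomposition whose closed faces are embedded polygons, each with two or more vertices. A \emph{realization} of $\mathcal P$ in $\PP^n(\D)$ consists of a point for every vertex and a point for every edge, subject to two requirements:
\begin{enumerate}
\item an edge and its two ends receive three distinct collinear points;
\item the vertices of any one face receive linearly independent points.
\end{enumerate}
\end{definition}

\begin{definition}
A face satisfies the \emph{Menelaus condition} in a realization if its edges receive linearly dependent points. The \emph{incidence theorem of $\mathcal P$ in $\PP^n(\D)$} says that there is no realization in which exactly one face violates the Menelaus condition.
\end{definition}

\begin{theorem}[Izosimov {\cite[Theorem 2.9]{Iz}}]\label{thm:main}
The incidence theorem of $\mathcal P$ is true in $\PP^n(\D)$ if and only if at least one of the following holds:
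\begin{enumerate}
\item some face of $\mathcal P$ has more than $n+1$ vertices;
\item $\D$ is commutative;
\item $\Sigma$ is a sphere.
\end{enumerate}
If none of them holds, then any prescribed face is the only one violating the Menelaus condition in a suitable realization.
\end{theorem}

The proof is in Section~\ref{sec:proof} and rests on the single proposition of Section~\ref{sec:unfold}. The \emph{if} direction predates \cite{Iz}. As reported there, it was stated by Alahmadi and Glynn \cite{AG} and proved in a later preprint of Glynn. Pylyavskyy and Skopenkov \cite[Section~5]{PS} proved it in the plane. The \emph{only if} direction for general $\mathcal P$ is due to Izosimov.

\section{Unfolding a labeled surface}\label{sec:unfold}

Orient $\Sigma$, and write $\bar e$ for the reverse of a directed edge $e$. Reading the sides of a face $F$ counterclockwise gives a word $\partial F$ whose letters are directed edges. Each directed edge occurs exactly once in these words, with $e$ and $\bar e$ in different faces. The surface $\Sigma$ is obtained from its faces by gluing each side $e$ to the side $\bar e$.

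\begin{definition}
A \emph{labeling} by a group $G$ assigns an element $x(e)\in G$ to each directed edge, with $x(\bar e)=x(e)^{-1}$. The \emph{value} of a word is $x(f_1\cdots f_m)=x(f_1)\cdots x(f_m)$.
\end{definition}

Labelings are called connections in \cite{Iz}. The condition $x(\partial F)=1$ does not depend on where we start reading $\partial F$, since $ab=1$ implies $ba=1$.

\begin{proposition}\label{prop:unfold}
Fix a face $F_0$ and a group $G$. A labeling by $G$ with $x(\partial F_0)\ne1$ and $x(\partial F)=1$ for all $F\neq F_0$ exists if and only if $G$ is non-Abelian and $\Sigma$ is not a sphere.
\end{proposition}

\begin{proof}
Since $\Sigma$ is connected, we can list the faces as $F_0,F_1,\dots,F_k$ so that, for each $i\ge1$, we have $\partial F_i=\bar e_iU_i$, where $e_i$ is a side of an earlier face and $U_i$ is a word. Starting from $F_0$, attach $F_1,\dots,F_k$ in turn, gluing $F_i$ along $e_i$ only. Each step produces a disk and replaces the letter $e_i$ of the boundary word by $U_i$. We end with a polygon $\Pi$. Its boundary word $W$ consists of the edges other than $e_1,\dots,e_k$, each taken once in each direction, and gluing these pairs of sides gives $\Sigma$.

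The conditions $x(\partial F_i)=1$ read
\begin{equation}\label{eq:elim}
x(e_i)=x(U_i),\qquad i=1,\dots,k.
\end{equation}
When they hold, no replacement changes the value of the boundary word, so $x(\partial F_0)=x(W)$. Moreover, they put no constraint on the labels of the letters of $W$. Indeed, $e_1,\dots,e_{i-1}$ lie between faces earlier than $F_i$, so $U_i$ involves none of $e_1,\dots,e_i$, and \eqref{eq:elim} simply defines $x(e_k),\dots,x(e_1)$ in that order. Thus we only have to decide whether the letters of $W$ can be labeled so that $x(W)\neq1$. There are two cases; see Figure~\ref{fig:cases}.

\smallskip
\emph{Case 1: two pairs interlace, that is, $W=\cdots e\cdots f\cdots\bar e\cdots\bar f\cdots$ for some directed edges $e,f$.}
The chord of $\Pi$ joining the midpoints of $e$ and $\bar e$ becomes a simple closed curve in $\Sigma$. Its complement is connected, because the two halves of $\Pi$ are glued along $f$. By the Jordan curve theorem, $\Sigma$ is not a sphere. If $G$ is Abelian, the labels cancel in pairs and $x(W)=1$. Otherwise, label $e,f$ by noncommuting elements $a,b$, and the other edges of $W$ by $1$. Then $x(W)=aba^{-1}b^{-1}\ne1$.

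\smallskip
\emph{Case 2: no two pairs interlace.}
Take a pair $e,\bar e$ at minimal distance in $W$. These letters are adjacent: a letter between them would have its reverse either between them too, contradicting minimality, or outside, giving an interlacing. If $W$ has more than two letters, glue these two adjacent sides together. The result is again a polygon, with $e\bar e$ deleted from its boundary word. This preserves the value of the word and creates no interlacing. Repeating, we reach a bigon whose two sides are a directed edge and its reverse. Hence $\Sigma$ is a sphere, and $x(W)=1$ for every labeling.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,>=stealth]
\draw[gray] (0,0) circle (1);
\draw[very thick,->] (158:1) arc (158:202:1);
\draw[very thick,->] (248:1) arc (248:292:1);
\draw[very thick,->] (-22:1) arc (-22:22:1);
\draw[very thick,->] (68:1) arc (68:112:1);
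\node at (180:1.3) {$e$};
\node at (270:1.3) {$f$};
\node at (0:1.3) {$\bar e$};
\node at (90:1.3) {$\bar f$};
\draw[dashed] (-1,0)--(1,0);
\begin{scope}[xshift=4.8cm]
\draw[gray] (25:1) arc (25:335:1);
\draw[very thick,->] (335:1)--(0,0);
\draw[very thick,->] (0,0)--(25:1);
\node at (0.35,-0.45) {$e$};
\node at (0.35,0.45) {$\bar e$};
\draw[->] (1.3,0)--(1.9,0);
\end{scope}
\begin{scope}[xshift=8.1cm]
\draw[gray] (0,0) circle (1);
\draw[very thick] (0,0)--(1,0);
\end{scope}
\end{tikzpicture}
\caption{Left: interlaced pairs give a non-separating curve. Right: an adjacent pair is folded away.}
\label{fig:cases}
\end{figure}

\begin{example}[Desargues and Pappus]
Desargues' theorem corresponds to the tetrahedron with vertices $1,2,3,4$. Attaching the other three faces to $\partial F_0=(12)(23)(31)$ gives
\[
W=(14)(42)\,(24)(43)\,(34)(41),
\]
which cancels. Pappus' theorem corresponds to a hexagon $pqr\bar p\bar q\bar r$ with opposite sides glued, cut into six triangles by spokes from its center. Gluing the triangles along all spokes but one, called $s$, gives $W=s\,pqr\bar p\bar q\bar r\,\bar s$, in which $p$ and $q$ interlace.
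\end{example}

\begin{remark}
For polygonal subdivisions, Proposition~\ref{prop:unfold} has the content of \cite[Corollaries 3.11--3.13]{Iz}. The moves in its proof are classical. Forming one polygon, folding adjacent sides and finding interlaced pairs are steps in the cut-and-paste classification of surfaces \cite{Br}. The point here is that one need not go on to a normal form, because the unwanted letters can be set equal to $1$. Merging faces to eliminate an edge variable is also standard in two-dimensional lattice gauge theory; see, e.g., \cite[Section~3]{CG}. A related result of van Gent \cite{vG}, in which the group is allowed to vary, characterizes planar graphs by non-Abelian flows conserved at all vertices but one.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

We need two facts from linear algebra. The first is the noncommutative Menelaus theorem, cf.\ \cite[Proposition~4.1]{Iz}. The second puts vectors in general position, by the linear case of the Schwartz--Zippel argument \cite{Sch}.

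\begin{lemma}\label{lem:men}
Let $\bA_1,\dots,\bA_m$ be independent vectors and let $x_1,\dots,x_m\in\D^\times$, with indices modulo $m$. The $m$ vectors $\bA_i-x_i\bA_{i+1}$ are dependent if and only if $x_1\cdots x_m=1$.
\end{lemma}

\begin{proof}
The relation $\sum_i c_i(\bA_i-x_i\bA_{i+1})=0$ means that $c_{i+1}=c_ix_i$ for all $i$. Such a sequence is determined by $c_1$, which is subject only to $c_1=c_1x_1\cdots x_m$.
\end{proof}

\begin{lemma}\label{lem:gen}
Let $\D$ be infinite, and let $V_1,\dots,V_r$ be subsets of a finite set $V$, each of size at most $n+1$. There are vectors $\bA_v\in\D^{n+1}$, $v\in V$, such that each family $(\bA_v)_{v\in V_j}$ is independent.
\end{lemma}

\begin{proof}
Choose all coordinates independently and uniformly at random from a finite set $S\subset\D$ with $|S|>r(n+1)$. Given $v\in V_j$, the span of the vectors indexed by $V_j\setminus\{v\}$ misses some standard basis vector, say the $i$th. Once the other coordinates of $\bA_v$ are fixed, at most one value of the $i$th puts $\bA_v$ in that span. So $\bA_v$ lies there with probability at most $1/|S|$. The sum of these probabilities over all pairs $(j,v)$ is less than $1$.
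\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If a face has more than $n+1$ vertices, there are no realizations and the incidence theorem is true. Assume that there is no such face.

We describe realizations by labels, as in \cite{Iz}. Suppose the vertices carry vectors $\bA_v\in\D^{n+1}$ that are independent on each face. For an edge $e$ directed from $u$ to $v$, the admissible points are those spanned by
\[
\bA_u-x(e)\bA_v,\qquad x(e)\in\D^\times,
\]
and the point determines $x(e)$. The same point is spanned by $\bA_v-x(e)^{-1}\bA_u$, so $x(\bar e)=x(e)^{-1}$. Thus realizations with the given vertex points correspond bijectively to labelings by $\D^\times$. By Lemma~\ref{lem:men}, a face $F$ satisfies the Menelaus condition exactly when $x(\partial F)=1$.

If $\D$ is commutative or $\Sigma$ is a sphere, Proposition~\ref{prop:unfold} now shows that no realization has exactly one violating face. Otherwise, $\D$ is infinite by Wedderburn's theorem \cite{Wed}, so Lemma~\ref{lem:gen} gives vertex vectors independent on each face. For any face $F_0$, Proposition~\ref{prop:unfold} then gives a labeling, and hence a realization, in which $F_0$ alone violates the Menelaus condition.
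\end{proof}

\begin{remark}\label{rem:wed}
Any proof of Theorem~\ref{thm:main} must use or reprove Wedderburn's theorem. Indeed, let $\D$ be finite, and take a complete graph with more than $|\PP^2(\D)|\geq 7$ vertices. Embed it cellularly in an orientable surface, which cannot be a sphere, and cut the faces into embedded triangles using new interior vertices. Adjacent vertices need distinct points, so this subdivision has no realization in $\PP^2(\D)$. Its incidence theorem is therefore true, and Theorem~\ref{thm:main} forces $\D$ to be commutative.
\end{remark}

\section{Variation: quadrilateral tilings}

The same proposition gives the corresponding results for the tilings of \cite{FP}.

\begin{definition}
A \emph{tiling} is a polygonal subdivision into quadrilaterals whose vertices are alternately black and white around each face. It is \emph{simple} if it has no multiple edges. A \emph{realization} of a tiling puts points of $\PP^n(\D)$ at black vertices and hyperplanes at white ones, with no point lying on an adjacent hyperplane. A face carrying $A_1,\ell_1,A_2,\ell_2$ is \emph{coherent} if $A_1=A_2$ or the line $A_1A_2$ meets $\ell_1$ and $\ell_2$ at the same point. The \emph{incidence theorem} of the tiling says that no realization has exactly one incoherent face.
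\end{definition}

\begin{theorem}[{\cite[Theorem 2.6]{FP}, \cite[Theorems 5.13 and 5.17]{Iz}}]
The incidence theorem of a tiling of $\Sigma$ is true in $\PP^n(\D)$ if $\D$ is commutative or $\Sigma$ is a sphere. The converse holds for simple tilings whose white vertices have degree at most $n+1$.
\end{theorem}

\begin{proof}
Represent points by vectors $\bA$ and hyperplanes by linear functionals $\bl$. As in \cite{FP,Iz}, label each edge, directed from black to white, by $\bl(\bA)\in\D^\times$. For a face $F$ carrying $A_1,\ell_1,A_2,\ell_2$ in this order, put $t_i=\bl_i(\bA_1)\bl_i(\bA_2)^{-1}$, so that $x(\partial F)=t_1t_2^{-1}$. If $A_1=A_2$, then $t_1=t_2$. If not, the line $A_1A_2$ meets $\ell_i$ at the point spanned by $\bA_1-t_i\bA_2$. So $F$ is coherent exactly when $x(\partial F)=1$, and Proposition~\ref{prop:unfold} gives the first claim.

For the converse, let $\D$ be noncommutative, hence infinite, and let $\Sigma$ not be a sphere. Take a labeling from Proposition~\ref{prop:unfold}. By Lemma~\ref{lem:gen}, we can put vectors at the black vertices so that the neighbors of each white vertex are independent. Since the tiling is simple, each white vertex has a functional whose values on these neighbors are the labels of the connecting edges. In the resulting realization, $F_0$ is the only incoherent face.
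\end{proof}

\end{document}
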